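\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\IF}{\mathcal I_F}
\newcommand{\g}{\mathfrak g}
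\newcommand{\p}{\mathfrak p}
\newcommand{\s}[1]{{}^{\sigma}#1}
\newcommand{\nm}{\|\cdot\|}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Full Galois equivariance for unitary groups]
{Full Galois equivariance of all critical values of $L$-functions for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $\Aut(\C)$-equivariant formula for the critical values of the standard
$L$-function of a holomorphic cusp form on a unitary group over a CM field, twisted by an
algebraic Hecke character. The period is a CM period times a Petersson pairing that depends
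neither on the character nor on the critical point. Guerberoff and Lin predicted such a
formula, and proved it in the range of absolute convergence up to factors in the Galois
closure of the CM field. We obtain it without this ambiguity, at the center and on both
sides of it, and with no multiplicity or temperedness hypothesis. We apply it to
$\GL_n\times\GL_1$, and deduce the exact form of Deligne's conjecture for ratios of twists
with the same signature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how the whole group $\Aut(\C)$ acts on the critical values of standard
$L$-functions of holomorphic cusp forms on unitary groups. Let $F/F^+$ be a CM extension and
$d=[F^+:\Q]$. In the range of absolute convergence, Harris \cite{H97} (for $d=1$) and
Guerberoff \cite{Gu} expressed these values by Petersson norms and CM periods, up to factors
in the Galois closure $F^{\Gal}$. Classical counterparts are in \cite{S00} and \cite{Bo}. The
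main theorem of Guerberoff and Lin \cite[Theorem 1]{GL} removes the factors in $F^{\Gal}$. Its
period, however, contains an archimedean integral, and changes with the critical point $m$
and with the twisting character. They predict in \cite[\S3.7]{GL} that this period splits
equivariantly into a Petersson norm, a CM period and a sign $e_\Phi^{mn}$, and they prove this
up to $F^{\Gal}$.

Values nearer the center are treated in \cite{H08} and \cite{H21}, and Eischen and Liu
\cite{EL} have computed the archimedean integrals that arise in the construction of $p$-adic
$L$-functions. But the most recent work on these periods, \cite{GHL} and \cite{Lin}, is still
equivariant only under $\Aut(\C/F^{\Gal})$, and \cite{Lin} leaves full equivariance for the
future. We prove the predicted formula, and we prove it at every critical point.

Let $G$ be the unitary group of an $n$-dimensional space over $F$ of signature $r=(r_\tau)$.
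Here $\tau$ runs over $J=\Hom(F,\C)$ and $r_\tau+r_{\bar\tau}=n$. Let $\pi$ be a cuspidal
representation of $G(\A)$ such that $\pi_\infty$ is the holomorphic discrete series of weight
$\kappa=(\kappa_{\tau,1}\ge\dots\ge\kappa_{\tau,r_\tau})_{\tau\in J}$. Choose a holomorphic
vector $f\in\pi$ and an antiholomorphic vector $f'\in\bar\pi$ with Petersson pairing
$\langle f,f'\rangle\ne0$. Let $\chi$ be an algebraic Hecke character of $F$, with
$\chi_\infty(z)=\prod_\tau\tau(z)^{k_\tau}$, and let $p(\chi,r)$ be its CM period. In Section
\ref{s2} we define these objects and their conjugates under $\sigma\in\Aut(\C)$. Any
expression $a$ formed from them thus gives a family $(a_\sigma)$. We write
\[
a\sim b\quad\text{if there is $c\in\C$ with $a_\sigma=\sigma(c)\,b_\sigma$ for all
$\sigma\in\Aut(\C)$.}
\]
If $a$ and $b$ are nowhere zero and depend only on the restriction of $\sigma$ to a number
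field $E$, this is the relation $\sim_E$ in $E\otimes\C$. Fix a CM type $\Phi$ and a purely
imaginary $\jmath\in F^\times$. Put $\IF=\prod_{\tau\in\Phi}\tau(\jmath)$ and
$e_\Phi(\sigma)=(-1)^{\#(\Phi\smallsetminus\sigma\Phi)}$. The numbers $2\pi i$, $\IF$ and
$D_{F^+}^{1/2}$ are regarded as constant families.

\begin{thm1}
Let $m$ be an integer such that
\begin{equation}\label{crit}
n-k_\tau-\kappa_{\tau,r_\tau}\le m\le\kappa_{\tau,r_\tau}-k_{\bar\tau}
\qquad\text{whenever }r_\tau>0 .
\end{equation}
Let $S$ be a finite set of places of $F^+$ that is big enough in the sense of \S\ref{ssL}.
Then $L^S(s,\pi,\chi)$ is holomorphic at $s=m-\frac{n-1}2$, and
\[
L^S\Bigl(m-\frac{n-1}2,\pi,\chi\Bigr)\sim
(2\pi i)^{d(mn-n(n-1)/2)}\,\IF^{\lfloor n/2\rfloor}\,D_{F^+}^{n/2}\,e_\Phi^{mn}\,
p(\chi,r)\,\langle f,f'\rangle .
\]
In particular, if this value vanishes then so do all its conjugates.
\end{thm1}

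When \eqref{crit} has a solution, its solutions are exactly the critical integers. The theorem
of \cite{GL} requires $m>n-\frac12(k_\tau+k_{\bar\tau})$ and restricts the infinity type of
$\chi$. It also assumes multiplicity one, a self-duality of $\pi$, that the coefficient system
is defined over $\Q$, and that the conjugates of $\pi$ exist. None of this is needed here, and
$\pi$ may be endoscopic or non-tempered. We work with unitary groups; for similitude groups see
Remark \ref{sim}. For $n=1$, Theorem 1 is a form of the theorem of Blasius \cite{Bl}.

For general linear groups we obtain the following. It replaces $\sim_{E;F^{\Gal}}$ by full
equivariance in \cite[Theorem 2]{GL}, and extends that theorem to all critical values.

\begin{thm2}
Let $\Pi$ be a cohomological conjugate self-dual cuspidal representation of $\GL_n(\A_F)$,
of infinity type $(z^{A_{\tau,j}}\bar z^{-A_{\tau,j}})_j$ at $\tau$. Let $\chi$ be any algebraic
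Hecke character, let $m\in\Z$ be critical for $L(s-\frac{n-1}2,\Pi\otimes\chi)$, and put
\[ r_\tau=\#\{j:2A_{\tau,j}+k_\tau-k_{\bar\tau}>0\}. \]
Suppose that $\Pi$ is the weak base change of a representation $\pi$ as above, of signature
$r$ and infinitesimal character $(A_{\tau,j})$, and put $P^{(r)}(\Pi)=\langle f,f'\rangle$.
Then, with all finite Euler factors included,
\[
L\Bigl(m-\frac{n-1}2,\Pi\otimes\chi\Bigr)\sim
(2\pi i)^{d(mn-n(n-1)/2)}\,\IF^{\lfloor n/2\rfloor}\,D_{F^+}^{n/2}\,e_\Phi^{mn}\,
p(\chi,r)\,P^{(r)}(\Pi).
\]
\end{thm2}

In the last section we deduce that Deligne's conjecture \cite{De} for one non-zero critical
value implies it, over the exact field of coefficients, for all $\chi$ and $m$ with the same
signature. We do not prove Deligne's conjecture itself. That would require a comparison of
$P^{(r)}(\Pi)$ with a motivic period, of the kind studied in \cite{GHL} and \cite{Lin}.

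Like its predecessors, the proof uses the doubling method \cite{PSR}. We regard automorphic
forms as functions of abelian varieties with a basis of de Rham cohomology, as in \cite{Kz},
\cite{H86} and \cite{Liu}. We let $\sigma$ rescale the adelic form by the cyclotomic character.
Then no CM type and no similitude factor enters the definitions, and the sign $e_\Phi$ comes
out of Legendre's period relation. Our differential operators are those of Harris \cite{H86}.
As in \cite{EL}, we reduce the archimedean integral to a formal degree; to the left of the
center we find the formal degree of a second discrete series. The Eisenstein series is
controlled at all critical points by its non-degenerate Fourier coefficients, through the
classical theory of singular forms (compare \cite{Ho}). For symplectic groups, Horinaga and
Kakuhama \cite{HK} have recently reached the left half plane by another method, based on local
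$\gamma$-factors.

\subsection*{Notation and conventions}
We write $\A$ for the ad\`eles of $\Q$, $\nm$ for the id\`ele norm of $F$, $\varepsilon$ for the
quadratic character of $F/F^+$, and $D_F$, $D_{F^+}$ for the absolute values of the
discriminants. Unitary groups are viewed over $\Q$. The cyclotomic character is
$\sigma\mapsto\theta_\sigma\in\hat\Z^\times$. We have $\IF\in i^dD_F^{1/2}\Q^\times$ and
$\sigma(\IF)=e_\Phi(\sigma)\IF$, so $\IF\sim e_\Phi$. Put
\[
c_F=(2\pi i)^d\IF\in\pi^dD_F^{1/2}\Q^\times,\qquad C=c_F^{-n(n-1)/2}D_{F^+}^{n/2}.
\]
The integer $k=k_\tau+k_{\bar\tau}$ is independent of $\tau$. The character $\s\chi$ equals
$\sigma\circ\chi$ on finite id\`eles. We put $\chi^c(a)=\chi(\bar a)$ and
$\chi^\dagger=(\chi^c)^{-1}\nm^n$.

\section{Automorphic forms and periods}\label{s2}

\subsection{Unitary groups, test objects and conjugation}
Given a signature $r$, let $\cH=\bigoplus_{\tau\in J}\cH_\tau$, where $F$ acts on $\cH_\tau$
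through $\tau$ and $\cH_\tau$ has the ordered basis
$e_{\tau,1},\dots,e_{\tau,r_\tau},e^*_{\tau,1},\dots,e^*_{\tau,r_{\bar\tau}}$. Give $\cH$ the
alternating form for which the $e$'s and the $e^*$'s span Lagrangian subspaces and
$e^*_{\bar\tau,j}$ is dual to $e_{\tau,j}$. Let $\bG\cong\GL_n(\C)^d$ be the group of $F$-linear
isometries of $\cH$. Let $\bM=\prod_{\tau}\GL_{r_\tau}(\C)$ be the stabilizer of the two
Lagrangians, where the $\tau$-th factor acts on the span $\St_\tau$ of the $e_{\tau,j}$. Let
$\bU^-$ (resp. $\bU^+$) be the subgroup that fixes every $e$ (resp. every $e^*$), and put
$\bQ=\bM\bU^-$. The Lie algebras of $\bG$ and $\bU^\pm$ are $\g$ and $\p^\pm$.

Let $V$ consist of a signature $r$ and a perfect skew-hermitian form on $V_f=\A_{F,f}^n$. A
\emph{test object} for $V$ is a triple $x=(A,\eta,\beta)$ as follows.
\begin{enumerate}
\item $A$ is a complex abelian variety up to isogeny, with an action of $F$ and a polarization
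whose Riemann form is the trace of a skew-hermitian form $(\,,)$ on $H_1(A,\Q)$.
\item $\eta:V_f\to H_1(A,\A_f)$ is an isometry.
\item $\beta:\cH\to H^1_{dR}(A)$, the \emph{frame}, is an $F$-linear isometry for the algebraic
de Rham pairing, such that the $\omega_{\tau,j}=\beta(e_{\tau,j})$ are holomorphic.
\end{enumerate}
Put $\omega^*_{\tau,j}=\beta(e^*_{\tau,j})$. We call $x$ \emph{split} if these classes lie in
$H^{0,1}(A)$. We only consider those $V$ that have test objects, that is, those that come from
a skew-hermitian space over $F$. Legendre's relation says that, with a universal sign,
\begin{equation}\label{leg}
\pm2\pi i\,\tau\bigl((\gamma,\gamma')\bigr)=
\sum_j\omega_{\tau,j}(\gamma)\,\omega^*_{\bar\tau,j}(\gamma')
-\sum_j\omega^*_{\tau,j}(\gamma)\,\omega_{\bar\tau,j}(\gamma')
\end{equation}
for $\gamma,\gamma'\in H_1(A,\Q)$.

Fix a split $x$, and let $G$ be the unitary group of $H_1(A,\Q)$. Identify $G(\A_f)$ with
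$U(V_f)$ by $\eta$. Identify $G(\C)$ with $\bG$ by $\beta$ and the contragredient action on
$H^1_{dR}(A)$. Then $K_\infty=G(\R)\cap\bM$ is a maximal compact subgroup. For
$g=(g_\infty,g_f)\in G(\R)\bQ\times G(\A_f)$, let $xg$ be the test object with the same homology,
with frame $\beta g_\infty$ and with level structure $\eta g_f$. By the Hasse principle for
hermitian forms, this identifies the set of isomorphism classes of test objects with
\begin{equation}\label{unif}
G(\Q)\backslash\bigl(G(\R)\bQ\times G(\A_f)\bigr).
\end{equation}
Its quotient by a small compact open subgroup $K\subset G(\A_f)$ is an algebraic $\bQ$-torsor
over a union of connected components of a PEL Shimura variety.

Let $\sigma\in\Aut(\C)$. The natural map $H_1(A,\A_f)\to H_1(\s A,\A_f)$ multiplies the Riemann
form by $\theta_\sigma$. We therefore define $\s V$ by multiplying the form on $V_f$ by
$\theta_\sigma$ and taking the signature $(r_{\sigma^{-1}\tau})$. The group $U(V_f)$ is
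unchanged. The model spaces of $V$ and $\s V$ are related by the $\sigma$-linear isometry
$e_{\tau,j}\mapsto e_{\sigma\tau,j}$, $e^*_{\tau,j}\mapsto e^*_{\sigma\tau,j}$. It induces maps
$X\mapsto\s X$ on $\bG$ and on $U(\g)$. Base change by $\sigma$ gives a bijection
$x\mapsto\s x$ from the test objects for $V$ to those for $\s V$.

\subsection{Conjugation of modular forms}
A \emph{modular form} on $V$ is a regular function on one of the above torsors that extends to
its canonical extension over a toroidal compactification. We call it \emph{holomorphic} if it is
invariant under $\bU^-$. It has \emph{weight} $\kappa$ if it generates under $\bM$ a multiple
of $\rho_\kappa^\vee$, where $\rho_\kappa$ has highest weight $\kappa$. We use the standard
dictionary of \cite{H86} and \cite{H90}. The map $f\mapsto(g\mapsto f(xg))$ identifies modular
forms with the automorphic forms on $G(\A)$ that are killed by a power of $\p^-$. A holomorphic
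form is cuspidal if and only if it vanishes along the toroidal boundary. Define $\s f$ by
$\s f(\s x)=\sigma(f(x))$ for all $x$.

\begin{lemma}\label{conj}
The map $f\mapsto\s f$ is a $\sigma$-linear bijection from the modular forms on $V$ to those on
$\s V$. It commutes with $G(\A_f)$, and $\s{(Xf)}=\s X\,\s f$ for $X$ in $\bQ$ or in $U(\g)$. It
preserves cusp forms, and on cusp forms it commutes with orthogonal projection to the
holomorphic forms.
\end{lemma}

\begin{proof}
The moduli spaces, their compactifications, the canonical extensions, and the actions of $\bQ$
and $G(\A_f)$ are compatible with base change. An element $X\in\g$ acts on \eqref{unif} by a
left-invariant holomorphic vector field $\xi$. This is the unique vector field with
$\nabla_\xi\beta=\beta X$, where $\nabla$ is the Gauss--Manin connection. So it too is
algebraic and compatible with base change. Finally, the cuspidal modular forms are a direct sum
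of irreducible unitary lowest weight modules. Hence they form the orthogonal sum
$\cS^{\rm hol}\oplus\p^+U(\p^+)\cS^{\rm hol}$, where $\cS^{\rm hol}$ is the space of holomorphic
cusp forms, and $\sigma$ respects both summands.
\end{proof}

Thus $\s\pi=\{\s f:f\in\pi\}$ is a cuspidal representation of the unitary group of $\s V$, of
weight $(\kappa_{\sigma^{-1}\tau})$.

Let $\pi_\kappa$ be the irreducible lowest weight module with lowest type $\rho_\kappa^\vee$. It
is in the discrete series exactly when
$\kappa_{\tau,r_\tau}+\kappa_{\bar\tau,r_{\bar\tau}}\ge n$ at every indefinite place. Give
$G(\R)$ the Haar measure for which the formal degree $\deg(\kappa)$ of each such $\pi_\kappa$ is
the dimension of the algebraic representation with the same infinitesimal character. Then
$\deg(\kappa)$ is a positive integer, unchanged by conjugation. On $U(V_f)$ fix one Haar
measure that gives rational volume to compact open subgroups.

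\subsection{Petersson pairings}
Let $-V$ have the opposite form and the signature $(r_{\bar\tau})$, so that
$\s{(-V)}=-\s V$. Let $\iota$ be the anti-isometry from the model space of $-V$ to $\cH$ given by
$e_{\tau,j}\mapsto e^*_{\tau,j}$, $e^*_{\tau,j}\mapsto e_{\tau,j}$. It identifies the two groups
$\bG$, and exchanges $\p^+$ with $\p^-$. If $x$ is split, the complex conjugate variety $\bar A$
has the same homology as $A$, and $x^*=(\bar A,\eta,\beta\iota)$ is a split test object for
$-V$. For a cusp form $f$ on $V$ and a modular form $f'$ on $-V$, put
\[
\langle f,f'\rangle=\int_{G(\Q)\backslash G(\A)}f(xg)\,f'(x^*g)\,dg .
\]
This does not depend on $x$. Indeed, any other split object is $xg_0\mu$ with $g_0\in G(\A)$ and
$\mu\in\bM$, and $\int f(xg\mu)f'(x^*g\mu)\,dg$ is a regular function of $\mu$ that is constant
on $K_\infty$. The antiholomorphic vectors of $\bar\pi$ are holomorphic forms on $-V$, of weight
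$(\kappa_{\bar\tau})$, and we conjugate them as such.

\subsection{CM periods of algebraic Hecke characters}
Let $x$ be any test object and $\gamma_1,\dots,\gamma_n$ an $F$-basis of $H_1(A,\Q)$. Let
$a\in\A_{F,f}^\times$ be the determinant of the vectors $\eta^{-1}\gamma_j$. Let $\Omega_\tau$ be
the determinant of the matrix of periods of $(\omega_{\tau,\bullet},\omega^*_{\tau,\bullet})$
along the $\gamma_j$. The number
\[
p(\chi,x)=\chi(a)\prod_{\tau\in J}\Omega_\tau^{k_\tau}
\]
does not depend on the basis, and it is multiplicative in $\chi$. For $g\in G(\A)$ we have
$p(\chi,xg)=\chi(\det g)^{-1}p(\chi,x)$, and $p(\chi,\cdot)$ is a holomorphic modular form.

\begin{lemma}\label{cm}
\begin{enumerate}
\item[(a)] The conjugate of the modular form $p(\chi,\cdot)/p(\chi,x)$ is
$p(\s\chi,\cdot)/p(\s\chi,\s x)$.
\item[(b)] Up to $\sim$, the family $(p(\s\chi,\s x))_\sigma$ depends only on $\chi$ and $r$. We
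denote it by $p(\chi,r)$. If $r$ is the sum of the characteristic functions of CM types
$\Phi_1,\dots,\Phi_n$, then $p(\chi,r)\sim\prod_jp(\chi,\Phi_j)$.
\item[(c)] We have $p(\nm,r)\sim c_F^n$ and
$p(\chi\chi^c,r)\sim(2\pi i)^{ndk}\bigl(\s\chi(\theta_\sigma)^{-n}\bigr)_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{conj}, the Lie algebra and the finite adelic group act on the two forms by the
same characters. As the real group is connected, the forms are proportional. Both equal $1$ at
$\s x$.

(b) By (a), the choice of $x$ does not matter. By weak approximation, $H_1(A,\Q)$ is an
orthogonal sum of lines of signatures $\Phi_j$. So we may take $A=\prod A_j$ with $A_j$ of CM type
$\Phi_j$. This type determines $A_j$ up to isogeny, and the definition of $p$ does not involve
the polarization. A change of $\eta$, or of the bases of the spaces $H^1_{dR}(A)_\tau$,
multiplies $p$ by a family $(\sigma(c))_\sigma$.

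(c) Let $\Delta\in F^\times$ and $\Delta_f\in\jmath^n\A_{F^+,f}^\times$ be the Gram determinants
of $(\gamma_j)$ and of the standard basis of $V_f$. Then $\Delta=a\bar a\Delta_f$, and
conjugation replaces $\Delta_f$ by $\theta_\sigma^n\Delta_f$. Taking determinants in \eqref{leg}
gives
\[ \Omega_\tau\Omega_{\bar\tau}=\epsilon_\tau(2\pi i)^n\tau(\Delta), \]
where $\epsilon_\tau=\pm1$ depends only on $n$ and $r_\tau$. This number is real, and its sign
depends only on $\{r_\tau,r_{\bar\tau}\}$. Therefore
\[
p(\nm,x)=\pm(2\pi)^{nd}\|\Delta_f\|^{-1/2},\qquad
p(\chi\chi^c,x)=\Bigl(\prod_\tau\epsilon_\tau^{k_\tau}\Bigr)(2\pi i)^{ndk}\chi(\Delta_f)^{-1},
\]
with signs that are unchanged by conjugation. The first number lies in $c_F^n\Q^\times$ and is
the same for all conjugates. Both assertions follow.
\end{proof}

\subsection{The standard $L$-function and its critical points}\label{ssL}
Call a finite place $v$ of $F^+$ \emph{good} if $F/\Q$ and $\chi$ are unramified above $v$, the
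standard lattice of $V_v$ is self-dual, and its stabilizer $K_v$ fixes $f$ and $f'$. We call $S$
\emph{big enough} if it contains all places that are not good, and at least one good place $v_0$
that splits in $F$. For any finite $S$ containing the places that are not good, put
\[
L^S(s,\pi,\chi)=L^S(s,\BC(\pi)\otimes\chi),\qquad
L^{\mot,S}(s)=L^S\bigl(s-\tfrac{n-1}2,\pi,\chi\bigr).
\]
Only unramified local base change is involved. This function is meromorphic on $\C$ \cite{LR}.
For $w\mid v_0$, with residue field of order $q$, write the Euler factor of $L^{\mot}$ at $w$ as
$\prod_j(1-\alpha_{w,j}q^{-s})^{-1}$. Up to values of $\chi$, the elementary symmetric functions
of the $\alpha_{w,j}$ are eigenvalues of $\Q$-valued Hecke operators. So the parameters of the
conjugate data are the $\sigma(\alpha_{w,j})$.

The infinitesimal character of $\pi_\kappa$ at $\tau$ is given by
\[
A_{\tau,j}=\kappa_{\tau,j}+r_\tau-j-\tfrac{n-1}2\quad(j\le r_\tau),\qquad
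A_{\tau,n+1-j}=-A_{\bar\tau,j}.
\]
The archimedean parameter of $L^{\mot}$ at $\tau$ is the sum of the characters
$z^{a_{\tau,j}}\bar z^{b_{\tau,j}}$, with the integer \emph{exponents}
\[
a_{\tau,j}=A_{\tau,j}+k_\tau-\tfrac{n-1}2,\qquad
b_{\tau,j}=-A_{\tau,j}+k_{\bar\tau}-\tfrac{n-1}2 .
\]
Their sum is $k-n+1$. An integer $m$ is critical if
$\min(a,b)+m\le0<\max(a,b)+m$ for each of these pairs $(a,b)$. So \eqref{crit} says exactly that
$m$ is critical and that $r_\tau=\#\{j:a_{\tau,j}>b_{\tau,j}\}$ for all $\tau$.

\section{The doubling method and the main theorem}

\subsection{Basic reductions}
Replace $\chi$ by $\chi\nm^m$. By Lemma \ref{cm}(c), this multiplies $p(\chi,r)$ by
$c_F^{mn}\sim(2\pi i)^{dmn}e_\Phi^{mn}$. Also $\IF^2\in\Q$ and
$n(n-1)/2\equiv\lfloor n/2\rfloor\pmod2$. So we may assume $m=0$, and we must prove
\begin{equation}\label{goal}
L^{\mot,S}(0)\sim C\,p(\chi,r)\,\langle f,f'\rangle .
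\end{equation}
Put $t=\max(0,n-k)$. Then $k+t\ge n$, and \eqref{crit} becomes
\begin{equation}\label{crit0}
\kappa_{\tau,r_\tau}\ge k_{\bar\tau}+t\qquad(r_\tau>0).
\end{equation}
Fix a compact open subgroup $K=\prod K_v$ that fixes $f$ and $f'$, with $K_v$ as in \S\ref{ssL}
at the good places. Factor the measure so that $\vol(K_v)\in\Q$ for all $v$ and $\vol(K_v)=1$ at
the good places. Until \S\ref{sscusp}, $S$ is any finite set containing the places that are not
good.

\subsection{The double space}
Let $W=V\oplus-V$, of signature $(n,\dots,n)$. Test objects $x_1$ for $V$ and $x_2$ for $-V$ give
a test object $x_1\times x_2$ for $W$, by concatenating the $\omega$'s and concatenating the
$\omega^*$'s. This commutes with conjugation. Take $x\times x^*$ as base point. Write $H$ and
$\bH$ for the groups attached to $W$, and mark the other objects attached to $W$ by a subscript.
Then $G\times G\subset H$ and $\p_W^\pm\cap(\g\times\g)=\p^\pm\times\p^\mp$. Let $P\subset H$ be
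the stabilizer of the diagonal Lagrangian $V^\Delta$. We now define a function
$\phi_s=\phi_{\infty,s}\prod_v\phi_{v,s}$ on $H(\A)$ such that
\[
\phi_s(ph)=(\chi\nm^s)(\det p|_{V^\Delta})\,\phi_s(h)\qquad(p\in P(\A)).
\]

For $v\notin S$, let $\phi_{v,s}$ be spherical with $\phi_{v,s}(1)=1$. For finite $v\in S$, let it
be supported on the open set $P_v(1\times K_v)$, and equal to $\vol(K_v)^{-1}$ on $1\times K_v$.
Write $\prod_v\phi_{v,s}(h)=\varphi_s(h^{-1}\ell_0)$, where $\ell_0$ is the standard generator of
$\bigwedge^nV_f^\Delta$. Each value of $\varphi_s$ has the form $c\,c_1^s$ with $c_1\in\Q_{>0}$.
For the conjugate data the corresponding value is $\sigma(c)c_1^s$.

For $h\in\bH$, let $j_\tau(h)$ and $j^*_\tau(h)$ be the determinants of the restrictions of
$(1,\iota)\circ h:\cH_{W,\tau}\to\cH_\tau$ to the span of the $e$'s and to the span of the
$e^*$'s. Thus $j_\tau$ is right invariant under $\bU_W^-$, and $j^*_\tau$ under $\bU_W^+$. If $y$
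is a test object for $W$, $\cL$ is a Lagrangian $F$-subspace of its rational homology, and $\ell$
generates $\bigwedge^n\cL$, let $\omega_\tau(\ell)$ and $\omega^*_\tau(\ell)$ be the corresponding
period determinants. By \eqref{leg}, the ratio $\omega^*_\tau(\ell)/\omega_\tau(\ell)$ is the same
for $\tau$ and for $\bar\tau$. For $y=(x\times x^*)h$ and $\cL=V^\Delta$, the two determinants are
$\Omega_\tau j_\tau(h)$ and $\Omega_\tau j_\tau^*(h)$. Hence
\begin{equation}\label{sym}
j^*_\tau/j_\tau=j^*_{\bar\tau}/j_{\bar\tau}.
\end{equation}
Let $\nu(\cL)$ and $\nu(h)$ be the products of these ratios over the real places of $F^+$, and put
\[
\phi_{\infty,s}=\nu^t\prod_{\tau\in J}j_\tau^{-k_\tau}|j_\tau|^{-s}.
\]

For a split test object $y=(B,\eta,\beta)$ for $W$ define
\[
E(y,s)=\sum_{\cL\subset H_1(B,\Q)}\varphi_s(\eta^{-1}\ell)\,\nu(\cL)^t
\prod_{\tau\in J}\omega_\tau(\ell)^{-k_\tau}|\omega_\tau(\ell)|^{-s}.
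\]
This definition involves no base point. Computing the term of $V^\Delta$, we find
\begin{equation}\label{adelic}
p(\chi,x)\,|p(\nm,x)|^s\,E((x\times x^*)h,s)=\sum_{\gamma\in P(\Q)\backslash H(\Q)}\phi_s(\gamma h)
\end{equation}
for $h\in H(\A)$. So $E(y,s)$ is a Siegel Eisenstein series, and it continues meromorphically. Its
normalizing factor is
\[
b^S(s)=\prod_{j=0}^{n-1}L^S\bigl(2s-j,\chi|_{\A_{F^+}^\times}\varepsilon^j\bigr).
\]

\subsection{Fourier expansions and singular forms}
Let $W_0$ be the split space over $F$ with a hyperbolic basis
$\gamma_1,\dots,\gamma_n,\gamma'_1,\dots,\gamma'_n$. Let $z=(z_\tau)\in\Her_n(F)\otimes_\Q\C$, and
suppose $Y_\tau=(z_\tau-z_\tau^*)/2i>0$, where $z_\tau^*={}^t\bar z_\tau$. The period matrices
\[
\omega_\tau(\gamma,\gamma')=2\pi i\,(1_n,z_\tau),\qquad\omega^*_\tau(\gamma,\gamma')=\pm(0,1_n)
\]
define an abelian variety $B_z$ with homology $W_0$, and a frame $\beta_z$. A modular form $\cF$ on
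$W$ has expansions
\[
\cF(B_z,\eta,\beta_zu)=\sum_{T\ge0}a(T,\eta,u;\cF)\,q^T,\qquad
q^T=\exp(2\pi i\tr_{F^+/\Q}\tr Tz).
\]
Here $T\in\Her_n(F)$, and the coefficients are polynomials in $u\in\bU_W^-$.

The family $B_z$ is Mumford's degenerating family, which is defined by power series in the $q^T$
with rational coefficients (see \cite{La} for the comparison). Its frame consists of the
$\tau$-components of the canonical differentials of the uniformizing torus and of their
Gauss--Manin derivatives along $q\,d/dq$. The torsion points $\gamma_j/N$ are given by roots of
unity, and the points $\gamma_j'/N$ by monomials in $q$. Therefore
\begin{equation}\label{qexp}
\sigma\bigl(a(T,\eta,u;\cF)\bigr)=a(T,\eta^\sigma,\s u;\s\cF),\qquad
\eta^\sigma=\operatorname{diag}(\theta_\sigma1_n,1_n)\circ\eta .
\end{equation}
The frame $\beta_zu(z)$ is split when $u(z)$ has the matrices $\pm(4\pi Y_\tau)^{-1}$. These
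elements $u(z)$ are Zariski dense in $\bU^-_W$. So the $T$-th Fourier term on split frames
determines the polynomial $a(T,\eta,\cdot\,;\cF)$.

An automorphic form on $H(\A)$ is \emph{singular} if its Fourier coefficients with $\det T\ne0$
vanish identically. Each of $\p_W^\pm$ is a sum of $d$ spaces of $n\times n$ matrices. Let
$\delta^\pm\in U(\p_W^\pm)$ be the product of the $d$ determinants, so that
$\s{\delta^\pm}=\delta^\pm$. Let $\mathcal V$ be the finite-dimensional span of the
$\bH$-conjugates of $\delta^+$.

\begin{lemma}\label{sing}
\begin{enumerate}
\item[(a)] Every element of $\mathcal V$ kills every singular form.
\item[(b)] $\delta^-\delta^+\phi_{\infty,s}=c(s)\phi_{\infty,s}$, where
$c(s)=\pm\prod_{j=0}^{n-1}\bigl((k+t+s-j)(t+1-s+j)\bigr)^d$. In particular $c(0)$ is a non-zero
integer, the same for all conjugate data.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The complex Lie algebra of the Siegel unipotent radical is conjugate to $\p^+_W$. Let $\delta$
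be the corresponding conjugate of $\delta^+$. Left differentiation by $\delta$ multiplies the
$T$-th Fourier coefficient by a constant times $N_{F^+/\Q}(\det T)$. So if $\cF$ is singular, then
$((\operatorname{Ad}(h_\infty^{-1})\delta)\cF)(h)=0$ for all $h$. Replace $h$ by $\gamma h$ with
$\gamma\in H(\Q)$, and use that $H(\Q)$ is Zariski dense in $\bH$.

(b) On $H(\R)$ the function $\overline{j_\tau}$ is a constant multiple of $j^*_{\bar\tau}$. By
\eqref{sym}, $j_\tau/j_{\bar\tau}$ is right invariant under both $\bU_W^\pm$. So, locally and up to
factors killed by $\p_W^\pm$, the factor of $\phi_{\infty,s}$ at the place of $\tau$ is
$j_\tau^{-k-t-s}(j^*_\tau)^{t-s}$. Cayley's identity reads
\[
\det(\partial/\partial Z)\det(Z)^e=e(e+1)\cdots(e+n-1)\det(Z)^{e-1}.
\]
With $e=-k-t-s$, it shows that $\delta^+$ multiplies $\phi_{\infty,s}$ by
$\pm\nu\prod_j(k+t+s-j)^d$. Now apply it to $\delta^-$ with $e=t+1-s$.
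\end{proof}

\subsection{Conjugation of the Eisenstein series}

\begin{prop}\label{eis}
The function $C^{-1}b^S(s)E(y,s)$ is holomorphic at $s=0$. Its value there is the restriction to
split test objects of a modular form $\bE$ on $W$. The conjugate $\s\bE$ is the form attached in
the same way to $\s V$ and $\s\chi$.
\end{prop}

\begin{proof}
\emph{Non-degenerate coefficients.} Take $y=(B_z,\eta,\beta_zu(z))$ and $\det T\ne0$. The only
Lagrangians that contribute to the $T$-th Fourier term are those with generator
$\ell_b=\bigwedge_j(\gamma'_j+\sum_lb_{lj}\gamma_l)$, for $b\in\Her_n(F)$. We have
\[
\omega_\tau(\ell_b)=(2\pi i)^n\det(z_\tau+\tau b),\qquad
\omega^*_\tau(\ell_b)=\pm\det(2iY_\tau)^{-1}\det(z^*_\tau+\tau b).
\]
Hence the $T$-th term of $b^S(s)E(y,s)$ is $c_0^{-1}I_f(s)\prod_{v\mid\infty}I_v(s)$, where
$c_0\in D_{F^+}^{n/2}D_F^{n(n-1)/4}\Q^\times$ is the Lebesgue covolume of $\Her_n(\mathcal O_F)$, and
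\begin{align*}
I_f(s)&=b^S(s)\int_{\Her_n(\A_{F,f})}\varphi_s(\eta^{-1}\ell_b)\,\mathbf e(-\tr Tb)\,db,\\
I_v(s)&=\frac{\pm(2\pi)^{-2ns}}{(2\pi i)^{n(k+t)}\det(2iY)^t}
\int_{\Her_n(\C)}\frac{\det(z^*+b)^t\,e^{-2\pi i\tr Tb}}{\det(z+b)^{k+t}\,|\det(z+b)|^{2s}}\,db .
\end{align*}
Here $\mathbf e$ is the standard additive character, and the finite measure gives the integral
matrices volume $1$.

The last integral is Shimura's confluent hypergeometric function with parameters $(k+t+s,s-t)$. We
use \cite[Theorem 4.2, (4.34), (4.35)]{S82}. The integral is entire, and it vanishes at $s=0$
unless $T$ is positive at $v$. In that case, since $t=0$ or $k+t=n$, its value at $s=0$ is
\[
c'\,(2\pi i)^{n(k+t)}\pi^{-n(n-1)/2}\det(2iY)^t\det(T)^{k+t-n}e^{2\pi i\tr Tz},
\]
where $c'\in\Q^\times$ depends only on $n$ and $k$.

Each local integral in $I_f$ equals the integral over a large compact open subgroup \cite{Ka}. For
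$v\notin S$, its product with the Euler factor of $b^S$ is a Laurent polynomial in $q_v^{-s}$, equal
to $1$ for almost all $v$ \cite[Theorem 13.6]{S97}. So $I_f$ is a finite product of Laurent
polynomials. Pass to the conjugate data and to $\eta^\sigma$. We have
$(\eta^\sigma)^{-1}\ell_b=\eta^{-1}\ell_{b/\theta_\sigma}$ and
$\mathbf e(\theta_\sigma\,\cdot)=\sigma\circ\mathbf e$. The substitution $b\mapsto\theta_\sigma b$
therefore shows that the coefficients of these polynomials are replaced by their images under
$\sigma$.

Thus the $T$-th term of $C^{-1}b^S(s)E(y,s)$ is entire, and its value at $s=0$ is
\begin{equation}\label{coef}
c_T\,I_f(0)\,q^T .
\end{equation}
Here $c_T\in\Q$ depends only on $F,n,k,T$, and $I_f(0)$ is equivariant.

\emph{No pole.} If there were a pole at $s=0$, the leading Laurent coefficient $R$ would be a
singular form. Lemma \ref{sing} would give $c(0)R=\delta^-\delta^+R=0$, which is absurd. Let $\bE$
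be the value at $s=0$. Then $\delta^-\delta^+\bE=c(0)\bE$.

\emph{Modularity.} The terms \eqref{coef} are holomorphic in $z$, so every element of
$\p_W^-U(\p^-_W)\bE$ is singular. By Lemma \ref{sing}(a) and the Leibniz rule,
\[
X_1\cdots X_N\,\delta^+\bE=(\operatorname{ad}X_1\cdots\operatorname{ad}X_N\,\delta^+)\,\bE
\qquad(X_j\in\p_W^-).
\]
This vanishes for large $N$. So $\bE=c(0)^{-1}\delta^-\delta^+\bE$ is killed by a power of $\p_W^-$,
and is a modular form. Its weight is the scalar weight $(k_\tau+t)$.

\emph{Conjugation.} Let $\bE'$ be the form attached to the conjugate data. By \eqref{qexp} and
\eqref{coef}, the difference $\s\bE-\bE'$ is singular. By Lemma \ref{conj}, $\delta^-\delta^+$
multiplies it by $c(0)$. So it is zero by Lemma \ref{sing}(a).
\end{proof}

\subsection{Zeta integrals}

\begin{prop}\label{arch}
There is $D\in U(\p_W^+)$ with the following property. On the lowest type of $\pi_\kappa$, the
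integral
\[
\int_{G(\R)}(D\phi_{\infty,s})(1,g)\,\pi_\kappa(g)\,dg\qquad(\operatorname{Re}s\gg0)
\]
acts by a scalar $Z(s)$, which extends to a function holomorphic for $\operatorname{Re}s>0$ and
continuous for $\operatorname{Re}s\ge0$, with $Z(0)\in\Q^\times$. The element $\s D$ has the same
property for the conjugate data, with the same value $Z(0)$.
\end{prop}

\begin{proof}
Put $\tilde k_\tau=k_\tau+t$ and $\tilde\kappa_{\tau,j}=\kappa_{\tau,j}-t$ for $\tau\in\Phi$. For
$\tau\notin\Phi$ put $\tilde k_\tau=k_\tau$ and $\tilde\kappa_{\tau,j}=\kappa_{\tau,j}$. By
\eqref{crit0}, $\lambda_\tau=(\tilde\kappa_{\tau,j}-\tilde k_{\bar\tau})_j$ is a partition for every
$\tau$. As $k+t\ge n$, the module $\pi_{\tilde\kappa}$ is in the discrete series. Write
\[
\phi_{\infty,0}=\tilde\phi\cdot\prod_{\tau\in\Phi}(j^*_\tau)^t,\qquad
\tilde\phi=\prod_{\tau\in J}j_\tau^{-\tilde k_\tau}.
\]

\emph{Construction of $D$.} The rational function $\tilde\phi$ is killed by $\p_W^-$ and is an
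eigenvector of $\bM_W$. The generalized Verma module of $U(n,n)$ of scalar weight $k+t>n-1$ is
irreducible and unitary \cite{Wa}. Hence $\cN=U(\p_W^+)\tilde\phi$ is unitary and free of rank one
over $U(\p_W^+)$. Let $\cN_0$ be the subspace killed by $\p^-\times\p^+$. It is the orthogonal
complement of $(\p^+\times\p^-)\cN$. So, as a module for $\bM\times\bM$,
\[
\cN_0\cong\Sym\bigl(\p_W^+/(\p^+\times\p^-)\bigr)\otimes\C\tilde\phi
=\Sym\Bigl(\bigoplus_\tau\St_\tau^\vee\boxtimes\St_\tau\Bigr)\otimes\C\tilde\phi .
\]
An element $(\mu,\mu')$ multiplies $\tilde\phi$ by
$\prod_\tau\det(\mu_\tau)^{-\tilde k_\tau}\det(\mu'_\tau)^{\tilde k_{\bar\tau}}$. By Cauchy's
formula for the partitions $\lambda_\tau$, the module $\cN_0$ contains
\[
\cN_1\cong(\rho_{\tilde\kappa}^\vee\otimes\tilde\chi)\boxtimes\rho_{\tilde\kappa},\qquad
\tilde\chi(g)=\prod_\tau\det(g|\cH_\tau)^{-\tilde k_\tau}.
\]
Every $\phi\in\cN$ satisfies $\phi(g_1,g_2)=\tilde\chi(g_1)\phi(1,g_1^{-1}g_2)$. It is determined by
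$\phi(1,\cdot)$, because $P(\C)(1\times\bG)$ is dense in $\bH$. If $\phi\in\cN_0$, then
$\phi(1,\cdot)$ is left invariant under $\bU^-$ and right invariant under $\bU^+$, so it is
determined by its restriction to $\bM$. Restriction therefore maps $\cN_1$ onto the space of matrix
coefficients of $\rho_{\tilde\kappa}$. So there is a unique $D\in U(\p_W^+)$ with
\begin{equation}\label{defD}
(D\tilde\phi)(1,u^-\mu u^+)=\tr\rho_{\tilde\kappa}(\mu)\qquad(u^\pm\in\bU^\pm,\ \mu\in\bM).
\end{equation}
This is an identity of rational functions, and $j_\tau$ and $\tr\rho_{\tilde\kappa}$ have rational
coefficients. So $\s D$ satisfies \eqref{defD} for the conjugate data and the CM type $\sigma\Phi$.
By uniqueness, $D$ is invariant under the diagonal $\bM$. Hence our integral commutes with
$K_\infty$, and it acts by a scalar $Z(s)$ on the lowest type, which has multiplicity one.

\emph{The value at $s=0$.} Let $c_\kappa(g)$ be the compression of $\pi_\kappa(g)$ to the lowest type,
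so that $Z(s)=\int(D\phi_{\infty,s})(1,g)c_\kappa(g)\,dg$. For $g=u^+\mu u^-\in G(\R)$ we have
\[
c_\kappa(g)=\rho_\kappa^\vee(\mu),\qquad j^*_\tau(1,g)=(-1)^{r_\tau r_{\bar\tau}}\det\mu_\tau .
\]
Hence $c_\kappa(g)\prod_{\tau\in\Phi}j^*_\tau(1,g)^t=\epsilon\,c_{\tilde\kappa}(g)$, where
$\epsilon=\prod_{\tau\in\Phi}(-1)^{tr_\tau r_{\bar\tau}}$. Also \eqref{defD} says that
$(D\tilde\phi)(1,g)=\tr c_{\tilde\kappa}(g^{-1})$. Since $\p_W^+$ kills $j^*_\tau$, Schur
orthogonality for $\pi_{\tilde\kappa}$ gives
\[
Z(0)=\epsilon\int_{G(\R)}\tr\bigl(c_{\tilde\kappa}(g^{-1})\bigr)\,c_{\tilde\kappa}(g)\,dg
=\frac{\epsilon}{\deg(\tilde\kappa)} .
\]
This rational number is unchanged by conjugation.

\emph{Convergence.} On $G(\R)$, the functions $|j_\tau(1,g)|$, $|j_{\bar\tau}(1,g)|$ and
$|j^*_\tau(1,g)|$ all equal the product of the hyperbolic cosines of the Cartan coordinates of $g$
at that place. Put $\Xi(g)=\prod_{\tau\in\Phi}|j_\tau(1,g)|^{-1}\le1$. By the Iwasawa decomposition
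of $H(\R)$, we have $|(D\phi_{\infty,s})(1,g)|\ll\Xi(g)^{k+2\operatorname{Re}s}$, locally uniformly
in $s$. So for $\operatorname{Re}s\ge0$ the integrand is $\ll\Xi^{k+t}\|c_{\tilde\kappa}\|$. Here
$c_{\tilde\kappa}$ is square integrable. So is $\Xi^{k+t}$, being the absolute value of
$c_{\kappa_0}$ for the scalar discrete series weight $\kappa_0=(\tilde k_{\bar\tau})$. Dominated
convergence completes the proof.
\end{proof}

Define the kernel
\[
\cK(x_1,x_2)=p(\chi,x_1)\,(D\bE)(x_1\times x_2).
\]
It is a finite sum of products of a modular form on $V$ and a $K$-invariant modular form on $-V$.
Let $\mathbb T$ be the algebra generated by the center of $U(\g)$ and the spherical Hecke algebras
at the good places. Let $\cS$ be the space of $K$-invariant holomorphic cusp forms on $V$ of weight
$\kappa$ on which $\mathbb T$ acts as on $f$. Define $\cS'$ on $-V$ in the same way from $f'$. As
spaces of functions on $G(\A)$ they are complex conjugate, so $\langle\,,\rangle$ pairs them
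perfectly. By Lemma \ref{conj}, $\s\cS$ and $\s\cS'$ are the corresponding spaces for the conjugate
data.

\begin{lemma}\label{doub}
The function $L^{\mot,S}(s)$ is holomorphic at $s=0$. For $f_1\in\cS$ and every test object $x_1$,
\[
\langle f_1,\cK(x_1,\cdot)\rangle=C^{-1}Z(0)\,L^{\mot,S}(0)\,f_1(x_1).
\]
\end{lemma}

\begin{proof}
Let $E(h,D\phi_s)$ be the Eisenstein series of the section $D\phi_s$. For $\operatorname{Re}s\gg0$,
the basic identity of \cite{PSR} reads
\[
\chi(\det g)^{-1}\int_{G(\Q)\backslash G(\A)}E((g,g'),D\phi_s)f_1(xg')\,dg'
=\int_{G(\A)}(D\phi_s)(1,g')f_1(xgg')\,dg'.
\]
The right side is a product of local operators applied to $f_1$. The places outside $S$ contribute
$L^{\mot,S}(s)/b^S(s)$, by \cite[Theorem 3.1]{Li} (see also \cite{LR}). The finite places in $S$
contribute $1$, and the infinite places contribute $Z(s)$. Multiply by $b^S(s)$ and continue to
$\operatorname{Re}s>0$. By \eqref{adelic} and Proposition \ref{eis}, the left side is then
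holomorphic at $s=0$. Since $Z(s)\to Z(0)\ne0$, the $L$-function has no pole there. In the limit we
get the formula for $x_1=xg$. Both sides are modular forms in $x_1$, so it holds for all $x_1$.
\end{proof}

\subsection{Cuspidality}\label{sscusp}
Now let $S$ be big enough. The algebra $\mathbb T$ acts locally finitely on $\cK$ in the second
variable. Let $\cK_\pi$ be the component of $\cK$ in the generalized eigenspace that contains $f'$.

\begin{lemma}\label{cusp}
Suppose that $\alpha_{w,j}\ne1$ for all $j$ and both $w\mid v_0$. Then $\cK_\pi$ is cuspidal in the
second variable.
\end{lemma}

\begin{proof}
Let $l$ be a rational isotropic line in $-V$. Let $N_l\subset H$ be the unipotent radical of its
stabilizer, and $Z_l\subset1\times G$ the center of $N_l$. The unipotent radical of any proper
rational parabolic subgroup of $G$ contains some $Z_l$. So it suffices to show that the constant
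terms of $\cK_\pi$ along the $Z_l$ vanish.

For a modular form on $W$, the constant terms along $Z_l$ and along $N_l$ agree. To see this, expand
the form along the unipotent radical $N_\cL$ of the stabilizer of a Lagrangian $\cL\supset l$. Only
matrices $T\ge0$ occur, and if such a matrix has a zero diagonal entry then the corresponding row and
column vanish. So the constant term along $Z_l$ is invariant under $(N_\cL\cap N_l)(\A)$. These groups
generate $N_l(\A)$ as $\cL$ varies.

Let $a\in\A_F^\times$ act by $a$ on $l$ and by $\bar a^{-1}$ on a dual isotropic line in $-V$. The
constant term of $E(h,D\phi_s)$ along $N_l$ is a sum of two terms. They come from the Lagrangians that
contain $l$ and from those that do not. Left translation by $a$ multiplies the first term by
$\chi(a)\|a\|^s$. It multiplies the second by $\chi(\bar a)^{-1}\|a\|^{-s}$ times the Jacobian
$\|a\|^n$ of the unipotent integration. Hence $\A_F^\times$ acts on the constant term of $D\bE$ with
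generalized eigencharacters among $\chi$ and $\chi^\dagger$.

Suppose that $\cK_\pi$ has a non-zero constant term along $Z_l$. Then there is a non-zero function on
$(N_l\cap G)(\A)\backslash G(\A)/K$ with the $\mathbb T$-eigenvalues of $\pi^\vee$, on which
$\A_F^\times$ acts on the left by some $\xi\in\{\chi,\chi^\dagger\}$. The modulus character of the
stabilizer of $l$ in $G$ is $\nm^{n-1}$. By the Satake and Harish-Chandra homomorphisms,
$\xi\nm^{(1-n)/2}$ occurs in the Satake parameters of $\BC(\pi^\vee)$ above $v_0$, and its exponents
occur in the infinitesimal character of $\pi^\vee$. For $\xi=\chi$, this says that some
$\alpha_{w,j}$ equals $1$, contrary to the hypothesis. For $\xi=\chi^\dagger$, it says that some
$\alpha_{w,j}$ equals $q^{-1}$, and also that some exponent $b_{\tau,j}$ equals $1$. We exclude this in
two cases.

Suppose $k>n$. Each pair of exponents has sum at least $2$ and minimum at most $0$. So no exponent
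equals $1$.

Suppose $k\le n$. The representation $\pi_{v_0}$ of $\GL_n(F_w)$ is unitary and unramified. By
Tadi\'c's classification \cite{Ta}, it is induced from characters $\psi|\cdot|^e\circ\det$ of smaller
general linear groups, with $\psi$ unitary and $|e|<\frac12$. So the $\alpha_{w,j}$ form a union of
geometric progressions of ratio $q$, whose midpoints have absolute value
$q^{-e-(k-n+1)/2}>q^{-1}$. Thus $q^{-1}$ cannot be the largest term of its progression. If it
occurred, then $1$ would occur too, contrary to the hypothesis.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem 1]
Holomorphy is part of Lemma \ref{doub}. It remains to prove \eqref{goal}.

Suppose first that some $\alpha_{w,j}$ equals $1$. By Lemma \ref{doub} for
$S\smallsetminus\{v_0\}$, we have $L^{\mot,S}(0)=0$. The same holds for all conjugate data, since
their parameters are the $\sigma(\alpha_{w,j})$. So \eqref{goal} holds with $c=0$.

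Otherwise $\cK_\pi$ is cuspidal in the second variable, by Lemma \ref{cusp}. Project
$\cK_\pi/p(\chi,x)$ in that variable to the holomorphic forms, and then to the weight of $f'$. The
result is $\sum_j\cF_j\otimes f'_j$, where $(f'_j)$ is a basis of $\cS'$ and the $\cF_j$ are modular
forms on $V$. All the components of $\cK$ that we have discarded pair to zero with $\cS$. Put
\[
\Lambda=\frac{Z(0)\,L^{\mot,S}(0)}{C\,p(\chi,x)},
\]
and let $\Lambda_\sigma$ be the same quantity for $\s\pi$, $\s\chi$ and $\s x$.

By Lemmas \ref{conj} and \ref{cm}(a) and Proposition \ref{eis}, the conjugate of $\cK/p(\chi,x)$ is the
kernel built from the conjugate data and $\s D$, divided by $p(\s\chi,\s x)$. By Lemma \ref{conj}, each
of our projections commutes with conjugation. So Lemma \ref{doub} and Proposition \ref{arch} give, for
all $f_1\in\cS$,
\[
\sum_j\langle f_1,f'_j\rangle\,\cF_j=\Lambda f_1,\qquad
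\sum_j\langle\s f_1,\s f'_j\rangle\,\s\cF_j=\Lambda_\sigma\,\s f_1 .
\]
The pairings are perfect. If $\Lambda=0$, then all $\cF_j$ vanish, and so do all $\Lambda_\sigma$. If
$\Lambda\ne0$, then the $\cF_j$ form a basis of $\cS$. Conjugating the first identity and comparing
coefficients with the second, we get
\begin{equation}\label{final}
\sigma(\Lambda)\,\langle\s f_1,\s f_1'\rangle=\Lambda_\sigma\,\sigma\bigl(\langle f_1,f_1'\rangle\bigr)
\qquad(f_1\in\cS,\ f_1'\in\cS').
\end{equation}
In both cases $\Lambda_\sigma=\sigma(\Lambda/\langle f,f'\rangle)\,\langle\s f,\s f'\rangle$. Since
$Z(0)\in\Q^\times$, this is \eqref{goal}.
\end{proof}

\subsection{Independence of choices}

\begin{coro}
Let $(\pi_1,f_1,f_1')$ and $(\pi_2,f_2,f'_2)$ be as in Theorem 1, on two unitary groups of the same
signature. Let $S$ be big enough for both. Suppose that $\pi_1$ and $\pi_2$ have the same weight and
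the same Satake parameters outside $S$, and that one of the values in Theorem 1 is non-zero. Then
$\langle f_1,f_1'\rangle\sim\langle f_2,f_2'\rangle$.
\end{coro}

\begin{proof}
All the other terms in Theorem 1 are the same for $\pi_1$ and $\pi_2$, and are non-zero.
\end{proof}

\begin{rem}\label{sim}
The Shimura variety of the similitude group is a finite disjoint union of varieties of the kind used
here, all of the same signature. Its Petersson pairing is the sum of their pairings. Identity
\eqref{final} is additive in the pairing, and $p(\chi,r)$ depends only on the signature. So Theorem 1
also holds for forms on the similitude group, which is the setting of \cite{GL}.
\end{rem}

\section{Applications to general linear groups}

Let $\Pi$ and $\pi$ be as in Theorem 2. The conjugate $\s\Pi$ exists by \cite[Th\'eor\`eme 3.13]{Cl},
and it is the weak base change of $\s\pi$ by \cite[Appendix A]{GL}. What remains is to restore the
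Euler factors in $S$. To the left of the center they can have poles, so there we use the functional
equation.

\begin{proof}[Proof of Theorem 2]
We may again assume $m=0$. Put $L(\chi)=L(\frac{1-n}2,\Pi\otimes\chi)$. By \S\ref{ssL}, condition
\eqref{crit} holds.

Suppose $k\ge n$. In the unitary normalization our point is $\frac12(k-n+1)\ge\frac12$. The local
components of $\Pi$ are unitary and generic, so their Euler factors are finite and non-zero there
\cite{JS}. They are equivariant by \cite[Lemme 4.6]{Cl}. So the formula follows from Theorem 1.

Suppose $k<n$. The character $\chi^\dagger$ has infinity type $(n-k_{\bar\tau})$. It satisfies
\eqref{crit} for the same $r$, and it falls under the first case. Since $\Pi^\vee\cong\Pi^c$, the
functional equation reads
\[ L(\chi)=\epsilon_f\,\gamma_\infty\,L(\chi^\dagger). \]
Here $\epsilon_f$ is the product of the finite $\epsilon$-factors, and $\gamma_\infty$ is the product of
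the numbers
\[
i^{\pm|a-b|}\,\Gamma_\C(1-\min(a,b))/\Gamma_\C(\max(a,b))
\]
over the $nd$ pairs of exponents. As $a+b=k-n+1$, the number $\gamma_\infty$ lies in
$i^{nd}(2\pi i)^{nd(k-n)}\Q^\times$. It is the same for all conjugates.

Apply $\sigma$ to the local functional equations of \cite{GJ}, which in our normalization involve only
integral powers of $|\det|$. The additive character is scaled by $\theta_\sigma$. The self-dual measure
on $M_n(\A_{F,f})$ is $D_F^{-n^2/2}$ times a rational measure. The central character of $\Pi$ is trivial
on $\A_{F^+}^\times$, since it is the base change of that of $\pi$. Therefore
\[
\epsilon_f\sim D_F^{n/2}\bigl(\s\chi(\theta_\sigma)^{-n}\bigr)_\sigma .
\]
By Lemma \ref{cm}(c),
\[
\epsilon_f\gamma_\infty\sim(2\pi i)^{nd(k-n)}\IF^n\bigl(\s\chi(\theta_\sigma)^{-n}\bigr)_\sigma
\sim\frac{p(\chi\chi^c,r)}{p(\nm,r)^n}=\frac{p(\chi,r)}{p(\chi^\dagger,r)} .
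\]
So the formula for $\chi^\dagger$ gives the formula for $\chi$.
\end{proof}

\section{Motivic interpretation}

Let $M$ be a motive over $F$ of rank $n$, with coefficients in a number field $E\subset\C$. Suppose that
it is attached to $\Pi$: its $L$-function is $(L(s-\frac{n-1}2,\s\Pi))_\sigma$, and its Hodge types
correspond to the infinity types of the $\s\Pi$. For $\chi$ with values in $E$ on the finite id\`eles,
let $M(\chi)$ be the CM motive with $L$-function $L(s,\chi)$. Put
$M_\chi=\Res_{F/\Q}(M\otimes M(\chi))$. If $0$ is critical, Deligne's conjecture \cite{De} asserts that
$L(0,M_\chi)\in E\cdot c^+(M_\chi)$ inside $E\otimes\C$. Other critical points are covered by twisting
$\chi$ by powers of $\nm$.

\begin{coro}
Let $\chi_1$ and $\chi_2$ satisfy the hypotheses of Theorem 2 with $m=0$ and the same signature $r$.
Suppose that $L(0,M_{\chi_1})\ne0$. Then $L(0,M_{\chi_1})$ is invertible in $E\otimes\C$, and
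\[
\frac{L(0,M_{\chi_2})}{L(0,M_{\chi_1})}\in E\cdot\frac{c^+(M_{\chi_2})}{c^+(M_{\chi_1})} .
\]
In particular, Deligne's conjecture for $M_{\chi_1}$ implies it for $M_{\chi_2}$.
\end{coro}

\begin{proof}
Choose a basis $\omega$ of $M(\chi)_{dR}$ over $E\otimes F$. Choose $E$-bases $\gamma_\tau$ of the Betti
realizations of $M(\chi)$ such that complex conjugation exchanges $\gamma_\tau$ and $\gamma_{\bar\tau}$.
Write $\gamma_\tau=q(\chi,\tau)\omega$ with $q(\chi,\tau)\in(E\otimes\C)^\times$, and put
\[
q(\chi,r)_\sigma=\prod_{\tau\in J}q(\chi,\tau)_\sigma^{\,r_{\sigma^{-1}\tau}} .
\]
Up to $\sim$, this family is independent of the bases, and it is multiplicative in $\chi$ and in $r$.

Let $\chi$ be $\chi_1$ or $\chi_2$. Our bases identify $(M_\chi)_B^+$ with $(\Res_{F/\Q}M)_B^+$. They
identify $(M_\chi)_{dR}/F^0$ with the quotient of $M_{dR}$ whose $(\sigma,\tau)$-component is the Hodge
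quotient of dimension $r_{\sigma^{-1}\tau}$. Neither space depends on $\chi$. The period $c^+(M_\chi)$ is
the determinant of the comparison map between them, and $\chi$ enters this map only by multiplying the
$(\sigma,\tau)$-component by $q(\chi,\tau)_\sigma$. Hence
\[
c^+(M_{\chi_2})/c^+(M_{\chi_1})\sim q(\chi_2/\chi_1,r).
\]
By Theorem 2, the ratio of the $L$-values is $\sim p(\chi_2/\chi_1,r)$. So it is enough to prove that
$p(\chi,r)\sim q(\chi,r)$ for every $\chi$. For this we may enlarge $E$.

By Lemma \ref{cm}(b), we may assume that $n=1$ and that $r$ is a CM type. Let $\chi_0$ be a high power of
a character of infinity type $r$. Then $0$ is critical of signature $r$, and lies in the range of absolute
convergence, for both $\chi_0$ and $\chi\chi_0$. Theorem 2 for the trivial representation of $\GL_1$ gives
$L(0,\chi\chi_0)/L(0,\chi_0)\sim p(\chi,r)$. Deligne's conjecture holds for Hecke characters of $F$
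\cite{Bl}, so by the computation above the same non-zero ratio is $\sim q(\chi,r)$.
\end{proof}

\end{document}
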